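\documentclass[prl,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\rr}{\mathbf{r}}

\begin{document}

\title{General solution and sharp stability limits for a self-gravitating
system with inhomogeneous temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The local-equilibrium statistical sum of a self-gravitating gas with
inhomogeneous temperature has so far been treated by a formal saddle-point
method and for special profiles. We solve the saddle-point equation for
arbitrary distributions of temperature and activity in a vessel of any shape.
Below a critical activity there is exactly one metastable solution, and it
dominates the sum over non-collapsed states. Above it there is no bounded
solution. The sharp shape-independent length of the instability is found. For
the functional proposed by Lev, the two leading eigenvalues of the stability
problem are shown to be at least $\kappa$ and $\kappa/5$, where $\kappa$ is three
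times the ratio of the gravitational to the kinetic energy. Both bounds are
sharp, and the second is attained only by the Plummer sphere. It follows that
the wall pressure of a metastable gas exceeds $5/6$ of the ideal-gas value, and
that no system in virial equilibrium is a metastable state of this functional,
even at a fixed number of particles.
\end{abstract}

\maketitle

\section{Introduction}

Self-gravitating systems are the standard testing ground for the statistical
mechanics of long-range interactions. Their energy is not additive, their
ensembles are not equivalent, and their gaseous states are at best metastable
\cite{Ant,LBW,Pad}. A solution of the mean-field equations is therefore useful
only together with a criterion which tells whether it is a local maximum of the
statistical weight.

For a uniform temperature this problem is well understood. The mean-field limit
has been proved for regularized interactions \cite{MS,Kie}. An isothermal gas in
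a spherical box loses stability at the density contrasts $1.58$, $32.1$ and $709$
in the grand canonical, canonical and microcanonical ensembles
\cite{HK,Chav,dVS}. Isothermal clouds of arbitrary shape under a constant
external pressure were studied in \cite{LB}.

Stars and stellar systems, however, are not isothermal. Lev \cite{Lev} proposed to
describe them by the local-equilibrium statistical operator of Zubarev
\cite{Zub}, in which the temperature and the chemical activity depend on
position. He obtained a saddle-point equation, an equation of state, a length
of instability of the homogeneous state, and several special solutions, some of
them without a confining box. The method has since been extended to other
interactions \cite{RLZ}, where the gravitational equations again remain unsolved
in the general case. These works do not determine whether an inhomogeneous saddle
point actually dominates the statistical sum. For a different entropy functional,
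it was argued heuristically that relaxed spherical systems are saddles rather
than maxima \cite{He}.

In this article we treat both questions for an arbitrary temperature
distribution. Section II proves a criterion of dominance (Result 1) and derives
our main inequalities, which bound the stability eigenvalues by the virial ratio
(Result 2). They give bounds on the equation of state in any vessel. Section III
gives the length of the instability, the general solution and its least stable
arrangement (Results 3--5). It then shows that isolated systems in virial
equilibrium are saddles of the functional of \cite{Lev} (Results 6 and 7). The
tools are known: tree generating functions \cite{Jan}, minimal solutions
\cite{CR}, rearrangements \cite{BLL,Ban}, and the conformal trial functions of
Hersch \cite{Her,EI,FL}. What is new, to our knowledge, is the solution and the
sharp limits that they yield for a gravitating gas with inhomogeneous
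temperature.

\section{Non-equilibrium statistical sum}

We put $k_B=1$, $\beta=1/T$ and $\gamma=Gm^2$. We write $(f,g)=\int fg\,d\rr$ and
$K(\rr,\rr')=\gamma/|\rr-\rr'|$, and use the same symbol for a kernel and its
integral operator. For a number density $\rho$, the function $U=K\rho$ is minus
the potential energy of a particle.

The local-equilibrium weight is $\exp\{-\int(\beta H-\eta n)d\rr\}$, where
$H(\rr)$ and $n(\rr)$ are the microscopic densities of energy and particles. To
define $H(\rr)$ one has to divide the energy of each pair between its two
members. Equal shares (rule A), or shares proportional to $\sqrt{T(\rr)}$ and
$\sqrt{T(\rr')}$ (rule G), give a pair the weight $e^{B}$, where $B=bK$ and
\begin{equation}
b_A=\tfrac12\left[\beta(\rr)+\beta(\rr')\right],\qquad
b_G=\sqrt{\beta(\rr)\beta(\rr')}\le b_A .
\end{equation}
Integration over the momenta gives
\begin{equation}\label{Q}
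Q_l=\sum_n\frac1{n!}\int\exp\Big\{\sum_{i<j}B(\rr_i,\rr_j)\Big\}
\prod_{i=1}^n\zeta(\rr_i)\,d\rr_i,\qquad
\zeta=e^{\eta}\Big(\frac{mT}{2\pi\hbar^2}\Big)^{3/2}.
\end{equation}
We refer to $\zeta$ as the activity. The associated mean-field functional and its
saddle-point equation are
\begin{equation}\label{S}
S[\rho]=\int\rho\Big(\ln\frac\rho\zeta-1\Big)d\rr-\frac12(\rho,B\rho),
\end{equation}
\begin{equation}\label{saddle}
\rho=\zeta\,e^{B\rho}.
\end{equation}
For rule G, the field $\varphi=K(\sqrt\beta\rho)$ turns (\ref{saddle}) into
$\triangle\varphi+4\pi\gamma\sqrt\beta\,\zeta\,e^{\sqrt\beta\varphi}=0$, which is
the equation of \cite{Lev}. The Gaussian transformation of that paper thus
corresponds to rule G, while the energy density from which it starts corresponds
to rule A. The rules coincide for a uniform temperature. Our statements hold for
both unless one is named.

Any pair $(\rho,T)$ with finite $B\rho$ is a saddle point for a suitable $\zeta$,
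so the real question is its stability. We define
\begin{equation}\label{Lam}
\Lambda=\sup_\sigma\frac{(\sigma,B\sigma)}{\int\sigma^2/\rho\,d\rr},\qquad
\Lambda_N=\sup_{\int\sigma\,d\rr=0}\frac{(\sigma,B\sigma)}{\int\sigma^2/\rho\,d\rr}.
\end{equation}
Here $\sigma/\rho$ is bounded and vanishes outside a bounded set on which $\rho$
and $\beta$ are bounded. At a saddle point,
\begin{equation}\label{diff}
S[\rho+\sigma]-S[\rho]=\int\Big[(\rho+\sigma)\ln\Big(1+\frac\sigma\rho\Big)
-\sigma\Big]d\rr-\frac12(\sigma,B\sigma).
\end{equation}
If $\Lambda>1$, an arbitrarily small perturbation lowers $S$, and we call the
state unstable. If $\Lambda<1$, we call it metastable. Indeed, for $c\ge1$ and
$-1\le f\le c-1$ we have $(1+f)\ln(1+f)-f\ge f^2/2c$, so that
\begin{equation}\label{convex}
S[\rho+\sigma]-S[\rho]\ge\frac12\Big(\frac1c-\Lambda\Big)\int\frac{\sigma^2}\rho\,d\rr
\qquad\text{for }0\le\rho+\sigma\le c\rho .
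\end{equation}
At a fixed number of particles, $\Lambda_N$ replaces $\Lambda$.

The full sum (\ref{Q}) diverges because of collapsed configurations, so a
metastable state has to be described by a restricted sum. Let the vessel $\Omega$
be the closure of a bounded open set, and let $\beta$ and $\zeta$ be continuous
and positive on it. Let $\rho$ be a bounded, hence continuous, solution of
(\ref{saddle}) with $\Lambda<1$, and fix $1<c<c'<1/\Lambda$. We use the dilute
scaling $\zeta\to\nu\zeta$, $\gamma\to\gamma/\nu$ \cite{dVS} and replace
$|\rr-\rr'|$ by $(|\rr-\rr'|^2+\epsilon^2)^{1/2}$, which changes $B$ to
$B_\epsilon$. We divide $\Omega$ into $M$ cells $C_j$ of diameter at most $\ell$
and keep the configurations whose occupation numbers satisfy
$n_j\le c\nu\int_{C_j}\rho\,d\rr$. The limits $\nu\to\infty$, $\ell\to0$,
$\epsilon\to0$ are taken in this order, and $o(1)$ denotes an error which
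vanishes in this limit uniformly in the $n_j$.

Define the coarse-grained density by $\rho_n=n_j\zeta/(\nu\int_{C_j}\zeta\,d\rr)$
in $C_j$. For small $\ell$ it obeys $\rho_n\le c'\rho$. Since $B_\epsilon$ is
uniformly continuous, the exponent in (\ref{Q}) equals
$\frac\nu2[(\rho_n,B_\epsilon\rho_n)+o(1)]$. Since $\rho_n$ is uniformly bounded,
$B_\epsilon$ can be replaced here by $B$. By Stirling's formula, the given
occupation numbers then contribute
\begin{equation}
\prod_j\frac{(\nu\int_{C_j}\zeta\,d\rr)^{n_j}}{n_j!}\,
e^{\frac\nu2[(\rho_n,B\rho_n)+o(1)]}=e^{-\nu(S[\rho_n]+o(1))}.
\end{equation}
There are only $O(\nu^M)$ such terms. Each is bounded by means of
(\ref{convex}) with $c'$ in place of $c$. If $n_j$ is chosen within one unit of
$\nu\int_{C_j}\rho\,d\rr$, then $\rho_n\to\rho$ uniformly. This proves the
following statement.

\smallskip
\textbf{Result 1.} \textit{If $\Lambda<1$, the restricted sum equals
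$e^{-\nu(S[\rho]+o(1))}$. For any $\delta>0$, the configurations with
$\int(\rho_n-\rho)^2/\rho\,d\rr>\delta$ have exponentially small relative weight.
If the number of particles is fixed at $\nu\int\rho\,d\rr$, the same holds with
$\Lambda_N$ in place of $\Lambda$.}
\smallskip

We now relate $\Lambda$ and $\Lambda_N$ to global quantities. No vessel, symmetry
or smoothness is assumed. We require only that $N=\int\rho\,d\rr$,
$N\bar T=\int\rho T\,d\rr$ and $(\rho,U)$ be finite and positive. The kinetic
energy is $E_k=\frac32N\bar T$ and the gravitational energy is
$W=-\frac12(\rho,U)$. The virial ratio $\kappa$ and the total energy are
\begin{equation}\label{kappa}
\kappa=\frac{(\rho,U)}{N\bar T}=\frac{3|W|}{E_k},\qquad
E=\frac{3-\kappa}2\,N\bar T .
\end{equation}

For fields $\phi\in L^6(\mathbb R^3)$ with square-integrable gradient, and a
weight $w\ge0$, we put
\begin{equation}
D[\phi]=\frac1{4\pi\gamma}\int|\nabla\phi|^2d\rr,\qquad
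\lambda_j[w]=\sup_{\dim L=j}\ \min_{0\ne\phi\in L}\frac{\int w\phi^2d\rr}{D[\phi]} .
\end{equation}
If $w$ is bounded and has bounded support, the $\lambda_j$ are the eigenvalues of
the compact operator $\sqrt wK\sqrt w$ in decreasing order. In general they are the
increasing limits of these eigenvalues for cut-off weights. For rule G, the
substitution $\sigma=\sqrt\rho f$ in (\ref{Lam}) gives this operator with
$w=\beta\rho$. Hence
\begin{equation}\label{minmax}
\Lambda=\lambda_1[\beta\rho],\qquad
\Lambda_N\ge\Lambda_2\equiv\lambda_2[\beta\rho]\qquad\text{(rule G)},
\end{equation}
because any two-dimensional space of perturbations contains one with
$\int\sigma\,d\rr=0$. For rule A the value of $\Lambda$ is not smaller, since
$b_A\ge b_G$ and the first supremum in (\ref{Lam}) may be taken over $\sigma\ge0$.
We shall also use the identity
\begin{equation}\label{gs}
\int|\nabla\phi|^2d\rr-\int\frac{-\triangle h}h\,\phi^2d\rr
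=\int h^2\Big|\nabla\frac\phi h\Big|^2d\rr ,
\end{equation}
which follows for positive superharmonic $h$ on integrating by parts.

Take $\phi=U$ as a trial field. Since $D[U]=(\rho,U)$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{first}
\lambda_1[\beta\rho]\ge\frac{\int\beta\rho U^2d\rr}{(\rho,U)}
\ge\frac{(\rho,U)}{\int\rho T\,d\rr}=\kappa .
\end{equation}
Equality requires $T=U/\kappa$ wherever $\rho>0$. Conversely, for this temperature
(\ref{gs}) with $h=U$ gives $\lambda_1\le\kappa$, so that $U$ is a maximizing
field.

For the second eigenvalue we use Hersch's construction, in the manner of
\cite{EI,FL}. The resulting eigenvalue ratio $5$ is that of the conformal
Laplacian on the round three-sphere (see \cite{Edd} for recent work on this
ratio), and we do not claim this step as new mathematics. Suppose that a field
$\phi_1$ attains $\lambda_1[w]<\infty$, as it does for cut-off weights. With
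$\mathbf y=\rr-\rr_0$, let
\begin{equation}
h=(a^2+y^2)^{-1/2},\qquad X=h^2\,(2a\mathbf y,\ a^2-y^2).
\end{equation}
Then $X$ maps $\mathbb R^3$ conformally into the unit sphere of $\mathbb R^4$, and
$|\nabla X|^2=12a^2h^4=-4\triangle h/h$. Hersch's lemma \cite{Her,FL} states that,
for any finite measure with a density, $a>0$ and $\rr_0$ can be chosen so that the
mean of $X$ vanishes. We apply it to $w\phi_1^2\,d\rr$. The four fields
$\phi_1X_\alpha$ are then orthogonal to $\phi_1$ with the weight $w$. Since
$\phi_1$ is a maximizer, they are orthogonal to it with respect to $D$ as well.
Therefore $\int w(\phi_1X_\alpha)^2d\rr\le\lambda_2D[\phi_1X_\alpha]$. We sum over
$\alpha$ and use $|X|=1$ and (\ref{gs}):
\begin{equation}\label{second}
\lambda_1D[\phi_1]=\int w\phi_1^2\,d\rr\le\lambda_2\sum_\alpha D[\phi_1X_\alpha]
=\lambda_2\Big\{5D[\phi_1]-\frac1{\pi\gamma}\int h^2
\Big|\nabla\frac{\phi_1}h\Big|^2d\rr\Big\}.
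\end{equation}
Thus $\lambda_2\ge\lambda_1/5$. Removing the cut-off extends this to every $w$.

Suppose now that $\Lambda_2=\kappa/5$. Then equality holds in (\ref{first}), so
$T=U/\kappa$, and (\ref{second}) applies without a cut-off to $\phi_1=U$. The last
integral in (\ref{second}) must vanish, which gives the Plummer distribution
\begin{equation}\label{Pl}
U=\frac{\gamma N}{(a^2+y^2)^{1/2}},\qquad
\rho=\frac{3Na^2}{4\pi(a^2+y^2)^{5/2}},\qquad T=\frac U\kappa .
\end{equation}
Conversely, for (\ref{Pl}) the eigenvalue equation is
$-\triangle\phi=(3\kappa/4\lambda)(2ah^2)^2\phi$. The map $X$ turns it into the
eigenvalue equation of $-\triangle_{S^3}+\frac34$, whose spectrum is
$(l+\frac12)(l+\frac32)$. The eigenvalues are therefore
\begin{equation}\label{spec}
\lambda=\frac{3\kappa}{(2l+1)(2l+3)},\qquad l=0,1,2,\dots,
\end{equation}
with multiplicity $(l+1)^2$, so that $\Lambda_2=\kappa/5$. We have obtained the
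main result.

\smallskip
\textbf{Result 2.} \textit{For any distributions of particles and temperature,}
\begin{equation}\label{main}
\Lambda\ge\kappa\quad\text{(both rules)},\qquad
\Lambda_N\ge\Lambda_2\ge\kappa/5\quad\text{(rule G)}.
\end{equation}
\textit{For rule G, $\Lambda=\kappa$ if and only if $T=U/\kappa$, and
$\Lambda_2=\kappa/5$ if and only if the state is (\ref{Pl}).}
\smallskip

These inequalities bound the equation of state. The momenta are locally
Maxwellian, so the local kinetic pressure is $p=\rho T$. Let the gas be in
mechanical equilibrium, $\nabla p=\rho\nabla U$, in a vessel of volume $V$ with a
piecewise smooth wall. Define the mean wall pressure by
$3PV=\oint p\,\rr\cdot d\mathbf S$. We multiply the equilibrium condition by $\rr$,
integrate, and use $\int\rho\,\rr\cdot\nabla U\,d\rr=W$. This gives
$PV=N\bar T(1-\kappa/6)$. By (\ref{kappa}) and (\ref{main}),
\begin{align}
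&PV>\tfrac56N\bar T,&&E>N\bar T&&\text{for metastable states},\label{eos1}\\
&PV>\tfrac16N\bar T,&&E>-N\bar T&&\text{for metastable states at fixed $N$ (rule G)}.
\label{eos2}
\end{align}
The bounds on $E$ do not require mechanical equilibrium.

For rule G the constants in (\ref{eos1}) cannot be improved. A ball of uniform
density with $T=U+T_1$, where $T_1>0$ is constant, is in mechanical equilibrium. It
has $\Lambda\le\max U/(U+T_1)<1$ by (\ref{gs}), and $\kappa\to1$ as $T_1\to0$. For
comparison, the isothermal sphere loses stability at $PV/NT=0.836$ in the grand
canonical ensemble and at $PV/NT=1/3$ in the canonical one \cite{Chav,dVS}.
Inequalities (\ref{eos1}) and (\ref{eos2}) hold for every shape and every
temperature distribution.

\section{Distributions of particles and temperature}

\subsection{Homogeneous distribution of particles}

a) Let $\rho$ and $T$ be constant in a ball of radius $R$. The leading
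eigenfunction is $\sin(qr)/r$ inside the ball and is proportional to $1/r$
outside. Matching gives $qR=\pi/2$, so that
\begin{equation}\label{Jeans}
\Lambda=(2q_JR/\pi)^2,\qquad q_J^2=4\pi Gm^2\rho\beta .
\end{equation}
This is the Jeans wave number. The coefficient $2\pi$ in \cite{Lev} arises when
the coefficient $4\pi Gm^2$ of the field equation is rewritten there in terms of
the length $2\pi Gm^2\beta$.

b) Let $\rho$ be constant in a bounded vessel $\Omega$, and let $\beta(\rr)$ be
bounded and periodic with a period that tends to zero. Denote cell averages by
$\langle\cdot\rangle$. The operator $K$ is compact and positive on $L^2(\Omega)$,
and $\lambda_1[w]=\|K^{1/2}wK^{1/2}\|$. Hence
$\lambda_1[w]\to\langle w\rangle\lambda_1[1_\Omega]$ for any bounded periodic
weight on $\Omega$. For rule G this gives
$\Lambda\to\rho\langle\beta\rangle\lambda_1[1_\Omega]$.

For rule A we have $(\sigma,B\sigma)=(\beta\sigma,K\sigma)$. For any constant
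$s>0$,
\begin{equation}
4s(\beta\sigma,K\sigma)=\big((\beta+s)\sigma,K(\beta+s)\sigma\big)
-\big((\beta-s)\sigma,K(\beta-s)\sigma\big),
\end{equation}
and therefore $\Lambda\le\lambda_1[\rho(\beta+s)^2]/4s$. With
$s=\langle\beta^2\rangle^{1/2}$, this bound tends to
$\frac12\rho(\langle\beta\rangle+s)\lambda_1[1_\Omega]$. To get a lower bound, take
$\sigma=(\beta+s)\chi$, where $\chi$ is the leading eigenfunction of $K$ on
$\Omega$. By compactness, the quotient (\ref{Lam}) tends to
\begin{equation}
\rho\lambda_1[1_\Omega]\,
\frac{\langle\beta(\beta+s)\rangle\langle\beta+s\rangle}{\langle(\beta+s)^2\rangle}
=\frac12\rho\,(\langle\beta\rangle+s)\lambda_1[1_\Omega].
\end{equation}
The two limits coincide.

\smallskip
\textbf{Result 3.} \textit{A homogeneous gas with small-scale variations of
temperature has the threshold of an isothermal gas in the same vessel, with}
\begin{equation}
q_J^2=4\pi Gm^2\rho\langle\beta\rangle\quad\text{(rule G)},\qquad
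q_J^2=2\pi Gm^2\rho\big(\langle\beta\rangle+\langle\beta^2\rangle^{1/2}\big)
\quad\text{(rule A)}.
\end{equation}
Since $\langle\beta^2\rangle^{1/2}\ge\langle\beta\rangle\ge1/\langle T\rangle$, such
variations always shorten the length of the instability at a given mean
temperature.

\subsection{Inhomogeneous distributions of particles and temperature}

a) We first construct the general solution. Let $\Omega$ be any bounded set of
positive volume, and let $\beta$ and $\zeta$ be bounded, positive and measurable on
it. Replace $\zeta$ by $z\zeta$ and consider the series
\begin{equation}\label{tree}
\rho_z=\sum_{n\ge1}z^n\rho^{(n)},\qquad
\rho^{(n)}(\rr_1)=\frac{\zeta(\rr_1)}{(n-1)!}\sum_{\mathcal T}\int
\prod_{\{i,j\}\in\mathcal T}B(\rr_i,\rr_j)\prod_{i=2}^n\zeta(\rr_i)\,d\rr_i ,
\end{equation}
where $\mathcal T$ runs over the trees with vertices $1,\dots,n$. Removal of the
root leaves an unordered collection of rooted trees. Hence
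$\rho_z=z\zeta e^{B\rho_z}$ order by order, as is familiar from cluster expansions
\cite{Jan}. All terms are non-negative, so $\rho_z$ is a solution whenever it is
bounded. Let $z_c$ be the supremum of the values of $z$ for which this is so.

The partial sums satisfy $\rho_{\le n+1}\le z\zeta\exp(B\rho_{\le n})$. By
induction, $\rho_z\le\rho$ for every function $\rho$ with
$\rho\ge z\zeta e^{B\rho}$. Thus there is no bounded solution for $z>z_c$. The
choice $\rho=ez\zeta$ shows that $z_c\ge1/(e\sup B\zeta)>0$.

For $z<z'<z_c$, put $d=\rho_{z'}-\rho_z>0$. Then
$\rho_{z'}=(z'/z)\rho_ze^{Bd}$, which implies $d\ge(z'/z)\rho_zBd$. The inequality
$2\sigma(\rr)\sigma(\rr')\le\sigma(\rr)^2d(\rr')/d(\rr)+\sigma(\rr')^2d(\rr)/d(\rr')$
now gives
\begin{equation}
(\sigma,B\sigma)\le\int\sigma^2\frac{Bd}d\,d\rr
\le\frac z{z'}\int\frac{\sigma^2}{\rho_z}\,d\rr .
\end{equation}
Hence $\Lambda\le z/z_c$. Since $\rho_z\ge z\zeta$, the value of $\Lambda$ is at
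least a positive constant times $z$, so $z_c$ is finite.

If $\rho$ is another bounded solution, then $d=\rho-\rho_z$ is non-negative and
not identically zero. It satisfies $d=\rho(1-e^{-Bd})<\rho Bd$. The choice
$\sigma=d$ in (\ref{Lam}) shows that this solution has $\Lambda>1$.

\smallskip
\textbf{Result 4.} \textit{For $z<z_c$ the series (\ref{tree}) solves the
saddle-point equation and has $\Lambda\le z/z_c<1$. Every other bounded solution
is unstable. For $z>z_c$ there is no bounded solution.}
\smallskip

For continuous $\beta$ and $\zeta$, Result 1 shows that $\rho_z$ is the dominant
state of the restricted sum.

b) Next we find the least stable arrangement. Extend $\beta$ and $\zeta$ by zero
outside $\Omega$, and let $\beta_*$ and $\zeta_*$ be their spherically symmetric
decreasing rearrangements. These are defined on the ball of the same volume
$V=4\pi R^3/3$, with the coldest and most active gas at the center. The
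Brascamp--Lieb--Luttinger inequality \cite{BLL} states that an integral
$\int\prod_jf_j(\sum_kc_{jk}\rr_k)\prod_kd\rr_k$ with $f_j\ge0$ does not decrease
when every $f_j$ is rearranged in this way.

In (\ref{tree}) we move the origin to $\rr_1$ and expand the product of the factors
$b$. This gives monomials in the $\beta(\rr_i)$ with non-negative powers and
positive coefficients. We bound the factors at the root by the central values of
$\beta_*$ and $\zeta_*$, and apply the inequality to the remaining integral. The
Newton kernel is unchanged by rearrangement, so
$\rho^{(n)}(\rr_1)\le\rho_*^{(n)}(0)$. Here $\rho_*^{(n)}(0)$ is the central limit
of the coefficient for the rearranged system. Consequently
\begin{equation}\label{rearr}
z_c[\beta,\zeta]\ge z_c[\beta_*,\zeta_*].
\end{equation}
An inequality of this type is classical for the Dirichlet problem with constant
coefficients \cite{Ban}.

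The coefficients in (\ref{tree}) also increase with $\beta$ and $\zeta$. If
$T\ge T_0$ and $\zeta\le\zeta_0$, the worst case is therefore the ball with the
constant values $T_0$ and $\zeta_0$. Its solution is an isothermal Emden sphere. In
terms of the Milne variables $u=4\pi R^3\rho(R)/N$ and $v=\gamma N/RT_0$, we have
$4\pi\gamma\zeta_0R^2/T_0=uve^{-v}$. The maximum of this expression is reached at
$uv=2$ \cite{Chav}, where $v=0.797375$ \cite{dVS}, and it equals $0.901$.

\smallskip
\textbf{Result 5.} \textit{For any vessel of volume $4\pi R^3/3$ and any
distributions $T(\rr)\ge T_0$, $\zeta(\rr)\le\zeta_0$, a metastable state exists if}
\begin{equation}
R<R_c=\Big(\frac{2e^{-v}\,T_0}{4\pi Gm^2\zeta_0}\Big)^{1/2}
\approx0.949\Big(\frac{T_0}{4\pi Gm^2\zeta_0}\Big)^{1/2}.
\end{equation}
\textit{The length $R_c$ cannot be increased.}
\smallskip

c) We turn to systems without a box. Consider any isolated system that obeys the
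virial theorem $2E_k+W=0$. It may be a gaseous star, or a stellar system which is
flattened, rotating or anisotropic. Its local-equilibrium description assigns to
it the density $\rho$ and the temperature $T$ for which $\frac32\rho T$ is the
density of kinetic energy. Then $\kappa=6$, and Result 2 applies.

\smallskip
\textbf{Result 6.} \textit{Every system in virial equilibrium has $\Lambda\ge6$.
For rule G it also has $\Lambda_N\ge\Lambda_2\ge6/5$, so that it is unstable even
at a fixed number of particles. Among all such systems with given $N$ and $E$, the
minimum $\Lambda_2=6/5$ is attained only by the Plummer sphere (\ref{Pl}) with}
\begin{equation}\label{best}
T=\frac{Gm^2N}{6\sqrt{a^2+y^2}},\qquad a=\frac{3\pi Gm^2N^2}{64|E|}.
\end{equation}
The value of $a$ follows from $E=W/2=-3\pi\gamma N^2/64a$.

A dilation of a state at fixed local values of $\rho$ and $T$ multiplies $\Lambda$
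by the square of the scale factor. A virialized system is thus at least $\sqrt6$
times larger than its length of instability. For rule G, equality holds exactly
when $T=U/6$. This is the local virial relation, which is obeyed by the hypervirial
models \cite{EA} and is found approximately in simulations of cold collapse
\cite{Igu}. The minimum of $\Lambda_2$ fixes both $\rho$ and $T$ from $N$ and $E$
alone, with no polytropic hypothesis. Although only the global virial theorem was
imposed, the minimizer has $\rho\propto U^5$ and $T=U/6$, and so satisfies
$\nabla p=\rho\nabla U$ at every point.

d) Bound metastable states without a box do exist at fixed $N$ if virial
equilibrium is not required. Take (\ref{Pl}) with rule G and any $\kappa$. The
leading mode is $\sigma_1\propto\rho\sqrt U$. In the norm
$\int\sigma^2/\rho\,d\rr$, the condition $\int\sigma\,d\rr=0$ means orthogonality to
$\rho$. The angle $\vartheta$ between $\sigma_1$ and $\rho$ is given by
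\begin{equation}
\cos^2\vartheta=\frac{(\int\rho\sqrt U\,d\rr)^2}{N(\rho,U)}
=\frac{12}\pi\left[\frac{\Gamma(3/2)\Gamma(5/4)}{\Gamma(11/4)}\right]^2
\approx0.953 .
\end{equation}
A normalized perturbation orthogonal to $\rho$ has a component of at most
$\sin\vartheta$ along $\sigma_1$. By (\ref{spec}),
\begin{equation}
\Lambda_N\le\frac\kappa5+\frac{4\kappa}5\sin^2\vartheta<0.24\,\kappa .
\end{equation}
These states are therefore metastable at fixed $N$ for $\kappa\le25/6$. For
$\kappa=4$ their energy is $E=-3\pi\gamma N^2/128a$, so every $N$ and every $E<0$
is realized. They are supported by the inhomogeneous activity
$\zeta=\rho e^{-B\rho}$, which acts as an external field. Together with
(\ref{main}), this places the supremum of $\kappa$ over metastable states at fixed
$N$ between $25/6$ and $5$.

e) Finally, we fix the energy as well as the number of particles. The kinetic
temperature must then be allowed to vary. If it is changed from $T$ to $\tau T$,
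the relative entropy of the two Maxwell distributions adds the term
$\frac32\int\rho(\tau-1-\ln\tau)d\rr$ to $S$. We call a state unstable at fixed $N$
and $E$ if arbitrarily close states with the same $N$ and $E$ have a smaller value
of this extended functional.

Consider a sphere of radius $R\le\infty$ and finite $N$. Let $\rho$ and $T$ be
positive and continuously differentiable on $[0,R)$, with $\rho$ bounded. Put
$g=-U'$, and assume that $p'=-\rho g$ and that $p\to0$ as $r\to R$. Define
\begin{equation}
I(s)=\int_{r<s}\beta\rho g^2\,d\rr,\qquad
J(s)=-\int_{r<s}\rho g\,\frac{T'}T\,d\rr .
\end{equation}
We assume that the temperature falls outwards on average, in the sense that
$\liminf_{s\to R}J(s)>0$. This holds for every non-increasing $T$, because a
constant $T$ would give $p\propto e^{\beta U}$, which does not tend to zero.

From $(r^2g)'=4\pi\gamma r^2\rho$ and $\rho'=-\beta\rho g-\rho T'/T$, integration by
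parts gives
\begin{equation}\label{IJ}
4\pi\gamma\int_{r<s}\rho^2d\rr=4\pi s^2\rho(s)g(s)+I(s)-J(s).
\end{equation}
We also have $I(s)=\int_0^s4\pi r^2\rho g\,(-p'/p)\,dr$, while
$\int_0^R(-p'/p)\,dr=\infty$. Hence either $I(s)\to\infty$, or the boundary term in
(\ref{IJ}) tends to zero along a sequence $s\to R$. In both cases there is an
$s<R$ with
\begin{equation}\label{Ibig}
I(s)>4\pi\gamma\int\rho^2d\rr .
\end{equation}

Take the translation field $\phi=g\cos\theta=-\partial_zU$. Spherical symmetry and
Parseval's identity give
$D[\phi]=(12\pi\gamma)^{-1}\int(\triangle U)^2d\rr=\frac{4\pi\gamma}3\int\rho^2d\rr$.
Let $\sigma=\sqrt\beta\rho\phi$ for $r<s$ and $\sigma=0$ otherwise. Then
\begin{equation}
A\equiv\int\frac{\sigma^2}\rho\,d\rr=(\sqrt\beta\sigma,\phi)=\frac{I(s)}3>D[\phi].
\end{equation}
The inequality $(f,\phi)^2\le(f,Kf)D[\phi]$ with $f=\sqrt\beta\sigma$ yields
$(\sigma,B\sigma)\ge A^2/D[\phi]>A$ for rule G. For rule A the left side is not
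smaller. Indeed, $\sigma$ is $\cos\theta$ times a non-negative radial function, and
angular integration leaves $b(r,r')$ multiplied by a positive kernel proportional
to $\min(r,r')/\max(r,r')^2$.

Since $\sigma$ is odd in $z$, the density $\rho+t\sigma$ has the same $N$, and its
energy at unchanged temperature differs from $E$ by $-t^2(\sigma,K\sigma)/2$. A
constant factor $\tau=1+O(t^2)$ in the region $r<s$ restores the energy at a cost
$O(t^4)$. By (\ref{diff}), the extended functional changes by
$\frac12t^2[A-(\sigma,B\sigma)]+O(t^3)$, which is negative for small $t\ne0$.

\smallskip
\textbf{Result 7.} \textit{For both rules, an isolated hydrostatic sphere whose
temperature falls outwards, at least on average, is unstable at fixed $N$ and $E$.}

\section{Conclusion}

The saddle-point problem of \cite{Lev} has been solved for arbitrary distributions
of temperature and activity in a bounded vessel. There is one metastable state
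below the critical activity, and it dominates the restricted statistical sum. The
sharp length of the instability and the bounds (\ref{eos1}), (\ref{eos2}) on the
equation of state do not depend on the shape of the vessel.

The inequalities $\Lambda\ge\kappa$ and $\Lambda_2\ge\kappa/5$ also fix the range
of the method. For the functional of \cite{Lev}, no choice of temperature and
activity makes a virialized system a local maximum of the weight, even at a fixed
number of particles. The Plummer sphere comes closest, in the sense of the second
eigenvalue. This is a failure of the ensemble, a local form of ensemble
non-equivalence \cite{EHT}. It does not imply a dynamical instability of the star
or galaxy.

Some cases remain open. For rule A at fixed $N$, and for both rules at fixed $N$
and $E$, the instability of isolated systems has been proved only for the
hydrostatic spheres of Result 7. The unstable mode there is a dipole, so ensembles
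that also fix the center of mass are not covered. The optimal constant in
(\ref{eos2}) and the lifetimes of the metastable states have not been determined.

\end{document}
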